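# Blind Recovery of Quantum Locality from the Spectrum: Exploiting the Pauli Sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a quantum Hamiltonian is given in an unknown basis, only its eigenvalues can be observed. Cotler, Penington, and Ranard argued that the eigenvalues of almost every local Hamiltonian nevertheless determine its local structure. Their theorems are conditional on suitable examples, which were obtained numerically for small systems. In this paper, we prove the statement unconditionally for two-local Hamiltonians on $n$ qubits, for all sufficiently large $n$. Specifically, outside a proper algebraic subset, the spectrum determines the Hamiltonian up to single-qubit unitaries, a permutation of the qubits, and transposition. To this end, we treat the shifts of the energy levels as a multiuser signal and separate the qubits blindly through their sparsity patterns. This yields one uniquely determined Hamiltonian. We then show that the spectral map is singular only in codimension two or more, so that uniqueness extends to almost all Hamiltonians.

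## I. Introduction

Local Hamiltonians are the standard models of quantum many-body physics. Consider $n$ qubits with one-body and two-body interactions. This description presupposes a decomposition of the Hilbert space into qubits, which the Hilbert space itself does not provide [1]. A fundamental problem is whether the decomposition can be recovered from the energy spectrum alone. Dualities such as the Jordan–Wigner transformation show that different local Hamiltonians can share a spectrum. However, there are $2^n$ eigenvalues and only $O(n^2)$ couplings, so dualities are expected to be exceptional.

Two lines of work address this problem. The first studies exact uniqueness and is due to Cotler, Penington, and Ranard [2]. They proved that one example satisfying a rank condition implies finitely many duals for almost every Hamiltonian in a locality class. They also proved that one suitable example without duals, including non-Hermitian ones, implies generic uniqueness. The examples were supported by numerical computations for particular small systems. The second line selects a decomposition by optimization, for example of quasiclassical behaviour [3] or approximate two-locality [4], and does not establish uniqueness. To our knowledge, generic uniqueness has remained unproved for large systems.

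A related problem arises in wireless communications. Zhang, Yuan, and Zhang [5] observed that a received matrix can be factorized without pilots when one factor is sparse. The unknown mixing then reduces to one phase per user and a permutation, provided that the sparsity patterns of different users do not collide. A two-local Hamiltonian is likewise sparse in the Pauli basis, and its natural ambiguities are a rotation of each qubit and a permutation.

In this paper, we prove an analogous uniqueness statement for the spectral problem. *We show that almost every two-local Hamiltonian on sufficiently many qubits is determined by its spectrum, up to the unavoidable ambiguities.* Near a classical Hamiltonian, each qubit contributes a signal to the vector of eigenvalues. In the Walsh domain, the sparsity pattern of this signal is the neighbourhood of the qubit in the coupling graph. We choose a graph whose patterns do not collide and recover the signals separately.

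The passage from one example to the generic case follows the strategy of [2], but requires a different argument. *We prove that the critical set of the spectral map has codimension at least two.* This allows us to stay among Hermitian matrices, where compactness is available, and removes the need to exclude non-Hermitian duals. Removing a set of codimension two in order to count real solutions is a device also used in rigidity theory [6].

### A. Organization

Section II describes the model and its ambiguities. Section III states the main theorem and derives it from two lemmas. Sections IV and V prove these lemmas, and Section VI concludes.

### B. Notation

We write $|\cdot|$ for the Euclidean or Frobenius norm. A property is *generic* if it holds outside a proper algebraic subset. Dimensions of real sets are semialgebraic dimensions [7]. For a function $g$ of signs $s_p=\pm1$, let $\partial_pg=\frac12(g|_{s_p=1}-g|_{s_p=-1})$ and $\partial_U=\prod_{p\in U}\partial_p$. Degrees of such functions refer to their multilinear (Walsh) expansions. Constants may depend on $n$. Throughout, $m_0=4\cdot5^6=62500$.

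## II. System Model

### A. Sparse Hamiltonian Modeling

Let $\mathcal V=\mathcal V_n$ be the real span of the Pauli strings of weight one or two on $n$ qubits. We omit the identity, since the spectrum fixes its coefficient.

Following the ghost-spin convention [8], we add an index $0$ with $Z_0=1$. Put $\mathcal I=\{0,\dots,n\}$, $N=n+1$, and $\sigma_i=(X_i,Y_i)^T$. Every $H\in\mathcal V$ has a unique representation

$$
H=\underbrace{\sum_{p<q}J_{pq}Z_pZ_q}_{J}+\underbrace{\sum_{i\ge1}\sum_{p\ne i}(c_{ip}^T\sigma_i)Z_p}_{W_c}+\underbrace{\sum_{1\le i<j}\sigma_i^Tb_{ij}\sigma_j}_{W_b},
\tag{1}
$$

where $p,q\in\mathcal I$, $c_{ip}\in\mathbb R^2$, and $b_{ij}\in\mathbb R^{2\times2}$. We call $H$ *classical* if $c=b=0$, and *aligned* if all $c_{i0}=0$. Near a classical Hamiltonian with all $J_{0i}\ne0$, small single-qubit rotations make every Hamiltonian aligned.

Basis states are sign vectors $s\in\{\pm1\}^{\mathcal I}$ modulo a global sign, represented with $s_0=1$. We regard functions of the state as even functions on the whole cube. Let $s^F$ be $s$ with the spins in $F$ flipped, and define

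$$
J(s)=\sum_{p<q}J_{pq}s_ps_q,\qquad \ell_i(s)=\sum_{p\ne i}J_{ip}s_p,\qquad c_i(s)=\sum_{p\neq i}c_{ip}s_p .
$$

Put $\Delta_F(s)=J(s)-J(s^F)$, so that $\Delta_i=2s_i\ell_i$.

With $e_i=(1,\mathrm is_i)^T$, the off-diagonal entries are

$$
\langle s^i|H|s\rangle=e_i^Tc_i(s),\qquad \langle s^{ij}|H|s\rangle=e_i^Tb_{ij}e_j.
\tag{2}
$$

Let $R=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and $b^\pm=b\pm RbR$. The squared moduli of the entries in (2) are $|c_i(s)|^2$ and $\frac12|b_{ij}^{s_is_j}|^2$. Thus $b^-$ exchanges opposite spins, while $b^+$ flips equal spins.

### B. Observation Model

The observer receives $UHU^\dagger$ with an unknown unitary $U$. Equivalently, the observation is

$$
\chi(H)=\big(\operatorname{tr}H,\operatorname{tr}H^2,\dots,\operatorname{tr}H^{2^n}\big).
$$

This map is polynomial, and it is proper on $\mathcal V$ because $\operatorname{tr}H^2$ is positive definite. For diagonalizable $H$, the Vandermonde determinant gives

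$$
d\chi_H(A)=0\iff \operatorname{tr}(\Pi A)=0\ \text{ for every spectral projection }\Pi\text{ of }H.
\tag{3}
$$

### C. Ambiguities in Blind Recovery

Let $G$ be the compact group acting on $\mathcal V$ that is generated by single-qubit unitaries, qubit permutations, and transposition. It has dimension $3n$ and preserves $\chi$. Hamiltonians in the same orbit are *equivalent*. As in [2], a *dual* of $H$ is an isospectral element of $\mathcal V$ that is not equivalent to $H$.

Classical Hamiltonians have a further ambiguity, since any spin can serve as the ghost. For $o\in\mathcal I$, let $J^{(o)}$ be the Hamiltonian on the qubits $\mathcal I\setminus\{o\}$ obtained by setting $Z_o=1$. All the $J^{(o)}$ are isospectral.

Put $r=\dim\mathcal V-3n$.

**Lemma 1.** *Let $n\ge6$. Let $\mathcal B_0$ be the set of $H\in\mathcal V$ whose two-body part commutes with a nonzero traceless one-body operator. Then $\dim\mathcal B_0\le\dim\mathcal V-2$ and $\dim\chi(\mathcal B_0)\le r-2$.*

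*Proof.* After local rotations, the one-body operator is $\sum_k\theta_kZ_k$ with some $\theta_i\ne0$. For every qubit $j\ne i$, commutation forces $c_{ij}=0$ and forces at least one of $b_{ij}^\pm$ to vanish. Hence $\mathcal B_0$ lies in the $G$-translates of finitely many subspaces of codimension $4(n-1)\ge3n+2$. Both bounds follow. ∎

Orbits outside $\mathcal B_0$ have dimension $3n$. Consequently $\operatorname{rank}d\chi\le r$ everywhere on $\mathcal V\otimes\mathbb C$. We call a point *regular* if the rank equals $r$, and *critical* otherwise.

## III. Uniqueness Analysis

### A. Heuristics

Suppose that an open set of Hamiltonians has duals, and move $H$ along a path. A Hermitian dual cannot escape to infinity, because its norm is fixed by the spectrum. It can disappear only at a singularity of $\chi$. If the singularities have codimension two, the path can avoid them and end at a Hamiltonian known to have no dual. This would be a contradiction. We make the argument precise in Section III-C.

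### B. Main Result

**Theorem 1.** *Let $n\ge6m_0$. There is a nonzero polynomial $P$ on $\mathcal V_n$ with the following property. If $P(H)\ne0$, then every $H'\in\mathcal V_n$ with the same spectrum as $H$ is obtained from $H$ by single-qubit unitaries, a permutation of the qubits, and possibly transposition.*

*Remark 1:* Uniqueness therefore holds with probability one whenever the couplings have a joint density. Genericity cannot be dropped, as the classical duals $J^{(o)}$ show.

*Remark 2:* The theorem concerns the full two-local class, with interactions allowed between all pairs. We have not optimized the bound $6m_0=375000$.

### C. Proof of Theorem 1

We use two lemmas, proved in Sections IV and V.

**Lemma 2.** *For $n\ge m_0$, there is a regular $H\in\mathcal V_n$ with no dual.*

**Lemma 3.** *For $n\ge6m_0$, the critical points have codimension at least two in $\mathcal V_n\otimes\mathbb C$.*

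Let $\mathcal B\subset\mathcal V$ consist of the critical points and the points whose orbits have dimension below $3n$. This set is closed, invariant, and semialgebraic. By Lemmas 1 and 3, it has codimension at least two. Moreover, $\dim\chi(\mathcal B)\le r-2$. On $\mathcal B_0$ this follows from Lemma 1, and elsewhere it holds because $\chi$ is constant on orbits of dimension $3n$.

Near a regular point, the level sets of $\chi$ are manifolds of dimension $3n$. Hence the closed semialgebraic set $\chi^{-1}(\chi(\mathcal B))$ has codimension at least two, and its complement $\Omega$ is open and connected. The Hamiltonian of Lemma 2 belongs to $\Omega$, since its level set is a single orbit and is a manifold of dimension $3n$.

Fix $H\in\Omega$. Its level set is a compact manifold of dimension $3n$, and thus a finite union of orbits $O_0=GH,O_1,\dots,O_k$. Choose a small $r$-dimensional disc $\Sigma_j$ transversal to each $O_j$. The map $\chi$ embeds $\Sigma_j$ as a real analytic manifold $\mathcal S_j$, and the sets $G\Sigma_j$ are disjoint neighbourhoods of the orbits. By properness, they contain every Hamiltonian whose spectrum is sufficiently close to that of $H$. Therefore, the dual orbits of a nearby $H_1$ correspond exactly to the indices $j\ge1$ with $\chi(H_1)\in\mathcal S_j$.

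Let $\nu(H)$ count the indices $j\ge1$ for which $\mathcal S_j$ and $\mathcal S_0$ have the same germ at $\chi(H)$. These germs do not depend on the choice of discs. For every other index, $\mathcal S_j\cap\mathcal S_0$ is locally a proper analytic subset of $\mathcal S_0$, so the germs also differ at all nearby points. It follows that $\nu$ is locally constant on $\Omega$.

By Lemma 2 and connectedness, $\nu=0$ throughout $\Omega$. The Hamiltonians with duals are therefore nowhere dense. They form a semialgebraic set, which must lie in the zero set of a nonzero polynomial. ∎

## IV. Construction of a Hamiltonian Without Duals

In this section, $n\ge m_0$. We first determine all duals of certain classical Hamiltonians. We then remove them with a small off-diagonal perturbation.

### A. Duals of Classical Hamiltonians

**Lemma 4.** *There is a nonempty open set $\mathcal U$ of classical Hamiltonians such that every $H'\in\mathcal V$ isospectral with $J\in\mathcal U$ is equivalent to some $J^{(o)}$.*

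*Proof.* Let $H_*=\sum_{p<q}Z_pZ_q$, with indices in $\mathcal I$.

*Step 1: $H_*$ has no dual.* For a state $\psi$, let $S_k$ be the sum of the squared expectations of the Pauli strings of weight $k$. We have $S_1\le n$, with equality only for pure product states.

We also have $S_2\le\binom n2$, a bound found in [9]. Indeed, for a pure three-qubit state, each two-qubit marginal has the same purity as the remaining qubit. Summing these three identities gives $S_2=3$. Convexity gives $S_2\le3$ for mixed three-qubit states, and summing over all triples proves the bound.

Suppose that $H'$ is isospectral with $H_*$, and let $\psi$ be a top eigenvector. Both the top eigenvalue and the sum of the squared Pauli coefficients equal $\binom N2$. By Cauchy–Schwarz,

$$
\binom N2=\langle\psi|H'|\psi\rangle\le\binom N2^{1/2}(S_1+S_2)^{1/2}\le\binom N2 .
$$

Equality forces $\psi$ to be a product state and the coefficients of $H'$ to be its Pauli expectations. Thus $H'$ is equivalent to $H_*$.

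By compactness, if $J$ is close to $H_*$, every isospectral $H'$ is equivalent to an aligned Hamiltonian close to $H_*$. We take $H'$ in this form.

*Step 2: $H'$ has $c=b^+=0$.* Label each state by the smaller of its two sets of equal spins. The sets of size $m$ form level $m$ of $H_*$, with energy $\frac12((N-2m)^2-N)$. Near $H_*$, let $T_m$ be the sum of the eigenvalues arising from level $m$, and put

$$
F=(N-4)T_0-T_1 .
$$

Call a Hamiltonian *conserving* if $c=b^+=0$. It then commutes with $\sum_iZ_i$ and preserves every level. In this case $T_0=\sum J_{pq}$ and $T_1=(N-4)\sum J_{pq}$, so $F=0$. Symmetry under simultaneous rotations about the $z$-axes also shows that, at a conserving point, $F$ has no linear term in $(c,b^+)$.

We compute its quadratic term at $H_*$ by second-order perturbation theory [10]. The gaps between the levels $(0,1)$, $(1,2)$, $(0,2)$, and $(1,3)$ are $2(N-1)$, $2(N-3)$, $4(N-2)$, and $4(N-4)$, respectively. With $C_i=\sum_{p\ne i}c_{ip}$, the flips of qubit $i$ contribute

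$$
\frac{(N-3)|C_i|^2}{2(N-1)}-\sum_{p\ne i}\frac{|C_i-2c_{ip}|^2}{2(N-3)}
=-\frac{2}{N-3}\sum_{p\ne i}\Big|c_{ip}-\frac{C_i}{N-1}\Big|^2 .
$$

The flips of a pair $i,j$ contribute

$$
-\frac18\Big(\frac{N-2}{N-4}-\frac{N-4}{N-2}\Big)|b_{ij}^+|^2 .
$$

Since $c_{i0}=0$, the total is negative definite in $(c,b^+)$. It remains so at nearby conserving points. Therefore $F(H')=F(J)=0$ implies that $H'$ is conserving.

*Step 3: $H'$ is classical.* Write $J=H_*+\eta A$ and $H'=H_*+\eta A'$. The blocks of $A$ and $A'$ on each of the levels $0,1,2$ are isospectral. Decompose

$$
A_{pq}=\bar A+h_p+h_q+K_{pq},\qquad \sum_ph_p=0,\qquad \sum_{q\ne p}K_{pq}=0,
$$

and use primes for the classical part of $A'$. Level $0$ gives $\bar A'=\bar A$. Up to constants determined by $\bar A$, the diagonal entries on levels $1$ and $2$ are

$$
-2(N-2)h_p,\qquad -2(N-4)(h_p+h_q)+4K_{pq}.
\tag{4}
$$

Let $\Theta$ be the sum of the squared moduli of the off-diagonal entries of $A'$ on level $1$. The corresponding sum on level $2$ is $(N-2)\Theta$. Let $v_m$ be the sum of the squared deviations of the level-$m$ eigenvalues from their mean. Then

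$$
v_1=4(N-2)^2|h'|^2+\Theta,
$$

$$
v_2=4(N-4)^2(N-2)|h'|^2+16|K'|^2+(N-2)\Theta,
$$

where $|K|^2=\sum_{p<q}K_{pq}^2$. Eliminating $|h'|^2$ and comparing with $A$ yields

$$
16|K'|^2+\frac{4(N-3)}{N-2}\,\Theta=16|K|^2 .
\tag{5}
$$

Let $A$ range over a small neighbourhood of a point where $K=0$ and all $h_p+h_q$ are distinct. By (5), $|K'|\le|K|$ and $\Theta=O(|K|^2)$. Level $1$ then shows that $h'=h+O(|K|)$ after a permutation of $\mathcal I$.

The diagonal entries on level $2$ are separated, so the off-diagonal entries shift the eigenvalues by $O(\Theta)$. Hence (4) gives $h'=h+O(\Theta)$ and $K'=K+O(\Theta)$. Substitution in (5) gives $\Theta=O(|K|\Theta)$. For a small enough neighbourhood, $\Theta=0$.

Thus $H'$ is classical and has the couplings of $J$, up to a permutation of $\mathcal I$. Fixing a sufficiently small $\eta>0$ defines $\mathcal U$. ∎

### B. Signal Model for the Level Shifts

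Let $J$ be classical with simple spectrum. Consider $J+D+W_c+W_b$, where $D$ is classical and the perturbation is small. Let $E(s)$ be the eigenvalue close to $J(s)$, and put $w=|c|+|b|$. Perturbation theory [10] gives

$$
E=J+D+Q_1(c)+Q_2(b)+Q_3(c,b)+O\big(|D|w^2+|b|^3+w^4\big),
\tag{6}
$$

where, with $\varsigma=s_is_j$,

$$
Q_1(c)=\sum_i\frac{|c_i(s)|^2}{\Delta_i},\qquad Q_2(b)=\sum_{i<j}\frac{|b_{ij}^{\varsigma}|^2}{2\Delta_{ij}},
$$

$$
Q_3(c,b)=2\sum_{i<j}\left[\frac{c_i(s)^Tb_{ij}^{\varsigma}c_j(s^i)}{\Delta_i\Delta_{ij}}+\frac{c_i(s^j)^Tb_{ij}^{\varsigma}c_j(s)}{\Delta_j\Delta_{ij}}+\frac{c_i(s)^Tb_{ij}^{-\varsigma}c_j(s)}{\Delta_i\Delta_j}\right].
$$

To obtain $Q_3$, note that a closed path of three transitions uses either three pair flips, or two single flips and one pair flip. The first type is included in the remainder. For the second type, (2) gives the real part

$$
\operatorname{Re}\big[\overline{e_i^Tc_i}\;\overline{e_j^Tc_j}\;e_i^Tbe_j\big]=c_i^Tb^{s_is_j}c_j .
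$$

The three terms in $Q_3$ correspond to the three triangles through $s$ in the square $\{s,s^i,s^j,s^{ij}\}$.

We use the following signal subspaces, with all indices ranging over $\mathcal I$:

- $\mathcal L_0$ is spanned by the functions $s_ps_q$ with $p<q$.
- $\mathcal L_1$ is spanned by $\mathcal L_0$ and the functions $a_i/\Delta_i$, where $a_i$ is even, has degree at most two, and does not involve $s_i$.
- $\mathcal L_2$ is spanned by $\mathcal L_1$ and the functions $\beta_{ij}(s_is_j)/\Delta_{ij}$, where $\beta_{ij}(\pm1)$ are arbitrary numbers.

### C. Blind Separation

Let $\rho=(\rho_1,\dots,\rho_n)$, where each $\rho_i$ is the identity or $\operatorname{diag}(1,-1)$. Write $\rho c=(\rho_ic_{ip})$.

**Lemma 5.** *The following hold for generic $(J,c,b)$ with $c$ aligned.*

1. *If $\sum_ia_i/\Delta_i+\sum_{i<j}\beta_{ij}/\Delta_{ij}\in\mathcal L_0$, then all $\beta_{ij}$ vanish and $a_i=\ell_i\ell_i'$ for linear forms $\ell_i'$ not involving $s_i$.*
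2. *For every $\rho$, the map $b'\mapsto Q_3(\rho c,b')$ is injective modulo $\mathcal L_2$. If the $\rho_i$ are not all equal, its image modulo $\mathcal L_2$ does not contain $Q_3(c,b)$.*

*Proof.* For each $\rho$, consider the linear system

$$
\sum_i\frac{a_i}{\Delta_i}+\sum_{i<j}\frac{\beta_{ij}}{\Delta_{ij}}+Q_3(\rho c,b')-\lambda Q_3(c,b)\in\mathcal L_0
\tag{7}
$$

in the unknowns $(a,\beta,b',\lambda)$, with $\lambda$ fixed to zero if $\rho$ is constant. It always has the solutions $a_i=\ell_i\ell_i'$, with the other unknowns zero. These form a space of dimension $N(N-1)$ whenever no denominator vanishes. The lemma asserts that there are no other solutions. By semicontinuity of rank, it suffices to prove this at one point $(J,c,b)$.

*Choice of sparsity patterns.* Identify $\mathcal I$ with $\mathbb Z_N$, and join two indices when their difference is $\pm5^k$ for some $0\le k\le6$. Each neighbourhood $\mathcal N_i$ has 14 elements. Since $N>4\cdot5^6$, uniqueness of balanced base-five expansions gives

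$$
|\mathcal N_i\cap\mathcal N_j|\le2\qquad(i\ne j).
$$

Take $J$ supported on this graph with generic weights, and take $c,b$ generic.

Group the terms of (7) as $\sum_ig_i+\sum_{i<j}g_{ij}$, where $g_i=a_i/\Delta_i$. Each monomial of $g_k$ has at most three variables outside $\mathcal N_k$. Each monomial of $g_{kl}$ has at most four outside $\mathcal N_k\cup\mathcal N_l$. Thus, in the variables of $\mathcal N_i$, the degree of $g_k$ is at most five if $k\ne i$, and that of $g_{kl}$ is at most eight if $i\notin\{k,l\}$.

*Separation of pairs.* Fix $i\ne j$. At least 11 neighbours of $i$ lie outside $\mathcal N_j\cup\{j\}$; call them private. Choose a set $U$ of nine private neighbours of $i$, and likewise a set $U'$ for $j$. The operator $\partial=\partial_U\partial_{U'}$ annihilates $\mathcal L_0$ and every term except $g_{ij}$. Therefore $\partial g_{ij}=0$.

Fix $s_i,s_j$ and put

$$
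x=s_i\sum_{k\ne i,j}J_{ik}s_k,\qquad y=s_j\sum_{k\ne i,j}J_{jk}s_k,\qquad \kappa=\varsigma J_{ij}.
$$

Then $\Delta_i=2(x+\kappa)$, $\Delta_j=2(y+\kappa)$, and $\Delta_{ij}=2(x+y)$. Define

$$
\phi_0=\frac1{x+y},\qquad \phi_1=\frac1{(x+\kappa)(y+\kappa)},\qquad \phi_2=\phi_0\phi_1 .
$$

We claim that $\partial\phi_0\ne0$ and that $\partial\phi_1,\partial\phi_2$ are linearly independent. These are nonvanishing conditions on rational functions of the weights, so they may be checked separately for each pair and in a limit.

Let the 18 weights from $i$ to $U$ and from $j$ to $U'$ tend to zero. After division by their product, $\partial\phi$ tends to $\pm\partial_x^9\partial_y^9\phi$. The weights of the two unused private neighbours of each vertex allow two states to realize any two values of $(x,y)$. The three limiting derivatives are nonzero. That of $\phi_2$ has a pole along $x+y=0$, whereas that of $\phi_1$ does not. This proves the claim.

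Now let $i,j\ge1$ and choose distinct $p,q$ outside $\{0,i,j\}\cup\mathcal N_i\cup\mathcal N_j$. Put

$$
\gamma_{pq}=c_{ip}c_{jq}^T+c_{iq}c_{jp}^T,\qquad
u_\pm=\big\langle\rho_i(b'_{ij})^\pm\rho_j-\lambda b_{ij}^\pm,\ \gamma_{pq}\big\rangle .
$$

The formula for $Q_3$ gives

$$
\partial_p\partial_qg_{ij}=\tfrac12(u_++u_-)\phi_1+\kappa u_\varsigma\phi_2 .
$$

Hence $u_++u_-=0$ for every pair, and $u_+=u_-=0$ for adjacent pairs. For generic $c$, the matrices $\gamma_{pq}$ span $\mathbb R^{2\times2}$. It follows that

$$
\rho_ib'_{ij}\rho_j=\lambda b_{ij}\ \text{ for all pairs},\qquad
\rho_i(b'_{ij})^\pm\rho_j=\lambda b_{ij}^\pm\ \text{ for adjacent pairs}.
\tag{8}
$$

If $\rho$ is not constant, then $\rho_i\ne\rho_j$ for some $j=i+1$, and this pair is adjacent. A reflection anticommutes with $R$, so

$$
\rho_i(b'_{ij})^\pm\rho_j=(\rho_ib'_{ij}\rho_j)^\mp .
$$

Then (8) gives $\lambda b_{ij}^+=\lambda b_{ij}^-$, and hence $\lambda=0$. In all cases, therefore, $\lambda=0$ and $b'=0$. Finally, $\partial g_{ij}=0$ and $\partial\phi_0\ne0$ give $\beta_{ij}=0$ for every pair in $\mathcal I$.

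*Separation of single spins.* Only the $g_i$ remain. Thus $g=a_i/\ell_i$ has degree at most five in the variables of $\mathcal N_i$.

Multiplication by $\ell_i$ raises the degree of such a nonzero polynomial in 14 variables by exactly one. Indeed, after rescaling the monomials, its top-degree part is the inclusion matrix of $k$-subsets in $(k+1)$-subsets. This matrix is injective for $k<7$ [11].

Expand $\ell_ig=a_i$ in monomials of the variables outside $\mathcal N_i$ and apply this fact to each coefficient. Since $\deg a_i\le2$, we obtain $\deg g\le1$. The function $g$ is odd and does not involve $s_i$, so it is a linear form as required. ∎

### D. Ambiguity Elimination

The next lemma recovers the couplings of one qubit from its separated signal.

**Lemma 6.** *Let $\ell=J_0s_0+v^Ts$, where $J_0\ne0$ and $v\in\mathbb R^{n-1}$ has no zero entry. Let $c,c'\in\mathbb R^{2\times(n-1)}$ satisfy*

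$$
|c's|^2-|cs|^2=\ell\ell'
$$

*on the cube, for a linear form $\ell'$. If $c=0$, or if any three columns of $\binom{c}{v^T}$ are independent, then $c'\in O(2)c$.*

*Proof.* The left side does not involve $s_0$, so $\ell'=\tau(J_0s_0-v^Ts)$ for some $\tau$. Hence

$$
\Lambda=c'^Tc'-c^Tc+\tau vv^T
$$

is diagonal with trace $\tau J_0^2$. Its rank is at most five. Thus $\Lambda_{pp}=0$ on a set $I$ containing all but at most five indices.

Suppose that $c=0$. Restriction to $I$ gives $\tau\le0$. If $\tau<0$, then $c'_p=v_pe$ on $I$ for a vector $e$ with $|e|^2=-\tau$. For $q\notin I$, we have $c_q'^Te=-\tau v_q$, and Cauchy–Schwarz gives $\Lambda_{qq}\ge0$. This contradicts the negative trace. Hence $\tau=0$ and $|c'|^2=\operatorname{tr}\Lambda=0$.

In the other case, $c^Tc-\tau vv^T$ has rank three on $I$ unless $\tau=0$. It equals $c'^Tc'$ there, so $\tau=0$. Thus $c'_p=Oc_p$ on $I$ for some $O\in O(2)$. Inner products with these columns give the same equality for every other column. ∎

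*Proof of Lemma 2.* Choose $J\in\mathcal U$ with simple spectrum and nonzero coefficients, such that Lemma 5 holds for generic $(c,b)$. For $\xi=(D,c,b)$ with $c$ aligned, put

$$
H_\epsilon(\xi)=J+\epsilon^4D+\epsilon^2W_c+\epsilon^3W_b .
$$

By (6),

$$
E=J+\epsilon^4\big(D+Q_1(c)\big)+\epsilon^6Q_2(b)+\epsilon^7Q_3(c,b)+O(\epsilon^8).
$$

Let $\pi_1,\pi_2,\pi_3$ be the orthogonal projections onto $\mathcal L_1$, $\mathcal L_2\ominus\mathcal L_1$, and $\mathcal L_2^\perp$. The map

$$
\Psi_\epsilon(\xi)=\big(\epsilon^{-4}\pi_1(E-J),\ \epsilon^{-6}\pi_2E,\ \epsilon^{-7}\pi_3E\big)
$$

extends analytically to $\epsilon=0$, where

$$
\Psi_0(\xi)=\big(D+Q_1(c),\ \pi_2Q_2(b),\ \pi_3Q_3(c,b)\big).
$$

These maps are invariant under the $n$-dimensional group $\mathcal T\subset G$ generated by rotations about the $z$-axes and transposition. This group acts by $c_{ip}\mapsto O_ic_{ip}$ and $b_{ij}\mapsto O_ib_{ij}O_j^T$, where the $O_i\in O(2)$ have a common determinant.

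*Step 1: The limit map.* Suppose that $\Psi_0(\xi')=\Psi_0(\xi)$ with $(c,b)$ generic. The first component, Lemma 5(1), and Lemma 6 give $c_i'\in O(2)c_i$ for every $i$, and then $D'=D$. After rotations, $c'=\rho c$. The third component and Lemma 5(2) force $\rho$ to be constant. After transposition if necessary, they also give $b'=b$.

Thus the generic level sets of $\Psi_0$ are single $\mathcal T$-orbits. By the constant rank theorem, the kernel of $d\Psi_0$ generically has dimension $n$. This rank does not depend on $D$. Fix a point $\xi=(0,c,b)$ with these properties and with every $c_i\ne0$.

*Step 2: Bounds on a dual.* Suppose that $H_\epsilon(\xi)$ has a dual $H'$ along a sequence $\epsilon\to0$. By Lemma 4 and compactness, we may pass to a subsequence and apply elements of $G$ so that $H'\to J^{(o)}$ for some $o$. We may also take $H'$ aligned with respect to the ghost $o$.

Write its perturbation as $D'+W_{c'}+W_{b'}$. Formula (6) applies with $o$ in place of $0$. Since $J$ has simple spectrum, the two eigenvalue functions agree state by state.

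By Lemmas 5(1) and 6, the sum $D'+Q_1(c')+Q_2(b')$ vanishes only at zero. Homogeneity gives

$$
|D'+Q_1(c')+Q_2(b')|\ge\kappa_0\big(|D'|+|c'|^2+|b'|^2\big)
$$

for some $\kappa_0>0$. Consequently,

$$
|D'|+|c'|^2+|b'|^2=O(\epsilon^4),
$$

and all remaining terms in (6) are $O(\epsilon^6)$.

If $o\ne0$, divide the equality of eigenvalues by $\epsilon^4$ and take a subsequential limit. The Hamiltonian $H'$ has no term flipping spin $o$ alone. Lemma 5(1) therefore gives $|c_o(s)|^2=\ell_o\ell'$. Lemma 6 then gives $c_o=0$, a contradiction.

Hence $o=0$. By Lemma 5(1), $|\pi_2Q_2(b')|\ge\kappa_1|b'|^2$ for some $\kappa_1>0$. Applying $\pi_2$ gives $|b'|=O(\epsilon^3)$. Thus $H'=H_\epsilon(\xi'_\epsilon)$ with $\xi'_\epsilon$ bounded.

*Step 3: Exact uniqueness.* Choose a small disc $\Sigma$ through $\xi$, transversal to its $\mathcal T$-orbit, on which $\Psi_0$ is an embedding. By convergence in $C^1$, $\Psi_\epsilon$ is also an embedding on a fixed smaller disc for small $\epsilon$.

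Every limit point of $\xi'_\epsilon$ lies in $\mathcal T\xi$, by Step 1. We can therefore move $\xi'_\epsilon$ into this disc by an element of $\mathcal T$. Injectivity gives $\xi'_\epsilon=\xi$, contradicting the assumption that $H'$ is a dual.

Finally, the aligned subspace has dimension $\dim\mathcal V-2n$. Hence $\dim\Sigma=r$, and $H_\epsilon(\xi)$ is regular. ∎

## V. Analysis of the Critical Set

### A. Decoupled Clusters

Let $H\in\mathcal V_m$ have simple spectrum. For its $\alpha$th eigenvector, let $\mu_\alpha\in\mathbb R^{3m}$ be the vector of one-body Pauli expectations. These vectors sum to zero. Call $H$ *good* if it is also regular and the $\mu_\alpha$ span $\mathbb R^{3m}$.

Good points form an open set, which is dense when $m\ge m_0$. Indeed, Lemma 2 makes regularity generic. At a regular point outside $\mathcal B_0$, the kernel of $d\chi$ consists of the operators $\mathrm i[K,H]$ with $K$ one-body. By the definition of $\mathcal B_0$, none of these is a nonzero one-body operator. By (3), the $\mu_\alpha$ therefore span.

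**Lemma 7.** *Let $H_1,H_2$ act on complementary sets of qubits.*

1. *If both are good and $H_1+H_2$ has simple spectrum, then $H_1+H_2$ is good.*
2. *If both sets have at least $2m_0$ elements, there is a nonempty open set of pairs for which $H_1+tH_2$ is regular for every $t\in\mathbb C\setminus\{0\}$.*

*Proof.* Write a perturbation as $A_1+A_2$ plus a coupling with coefficient matrix $C$. Its diagonal entries in the product eigenbasis are

$$
M_{\alpha\beta}=\langle A_1\rangle_\alpha+\langle A_2\rangle_\beta+\mu_\alpha^TC\mu'_\beta .
$$

If $M=0$, averaging over either index gives $\langle A_1\rangle_\alpha=\langle A_2\rangle_\beta=0$. The spanning property then gives $C=0$. These perturbations form a space of dimension $3n$. By (3), $H_1+tH_2$ is regular whenever its spectrum is simple. The vectors $(\mu_\alpha,\mu'_\beta)$ span, which proves part 1.

For part 2, we impose two further conditions.

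First, we require that the $\mu'_\beta$ still span affinely after any one is deleted. This is an open condition. It holds for a sum of two good Hamiltonians with simple spectrum, since each vector is then an affine combination of three others by the parallelogram identity.

Second, let $E_\alpha$ and $F_\beta$ be the eigenvalues of $H_1$ and $H_2$. We require that the ratios

$$
\frac{E_\alpha-E_{\alpha'}}{F_{\beta'}-F_\beta},\qquad \alpha<\alpha',\quad\beta\ne\beta',
$$

are distinct. This is the nonvanishing of a polynomial in $(H_1,H_2)$, and it holds for generic classical Hamiltonians. Indeed, a classical gap

$$
J(s)-J(s^F)=2\sum_{p\in F,\ q\notin F}J_{pq}s_ps_q,
$$

regarded as a linear form in $J$ up to scale, determines its unordered pair of states.

For any $t\ne0$, there is now at most one coincidence among the eigenvalues of $H_1+tH_2$. For a perturbation in the kernel of $d\chi$, the matrix $M$ therefore vanishes outside at most two entries, which lie in different rows. Subtracting a zero row from any row gives an affine function of $\mu'_\beta$ that vanishes for all but at most one $\beta$. By the first condition, it vanishes identically. Thus $M=0$, and regularity follows as before. ∎

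### B. A Weakly Coupled Qubit

Suppose that the complex critical set has an irreducible component $\{f=0\}$ of codimension one. The critical set is a cone, so $f$ is homogeneous. It is nonzero at every regular point.

**Lemma 8.** *Partition the qubits into $S_1,S_2,\{p\}$, with $|S_1|,|S_2|\ge m_0$. Let $H_1,H_2$ be good on $S_1,S_2$, and suppose that $H_0=H_1+H_2$ has simple spectrum on $S_1\cup S_2$. Then $f(H_0\otimes I_p)\ne0$.*

*Proof.* The terms involving qubit $p$ are specified by $B=(z,B_1,B_2)$. Here $z\in\mathbb C^3$ is its field, and $B_k\in\mathbb C^{3\times3|S_k|}$ describes its coupling to $S_k$. Use coordinates $(H_0',B)$ on $\mathcal V_n\otimes\mathbb C$.

Near $(H_0,0)$, the characteristic polynomial factors into quadratics, one for each eigenvalue of $H_0$. For each quadratic, let $u$ be the mean of its roots and $w$ the square of half their difference. These are analytic functions of $\chi$. First-order degenerate perturbation theory gives

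$$
u=E(H_0')+O(|B|^2),\qquad w=k^Tk+O(|B|^3),
$$

where $k$ is the effective field on qubit $p$. At $H_0'=H_0$, it equals $z+B_1\mu_\alpha+B_2\mu'_\beta$.

Replace $B$ by $\epsilon B$. The map $(u,\epsilon^{-2}w)$ extends analytically to $\epsilon=0$. We claim that its differential in $(H_0',B)$ at $(H_0,B,0)$ has rank at least $r$, for all $B$ outside a set of codimension at least two.

By Lemma 7, the first component restricts $\delta H_0'$ to a space of dimension $3(n-1)$. It suffices to show that the kernel with $\delta H_0'=0$ has dimension at most three. Its equations are

$$
(z+B_1\mu_\alpha+B_2\mu'_\beta)^T(\delta z+\delta B_1\mu_\alpha+\delta B_2\mu'_\beta)=0 .
\tag{9}
$$

Taking differences in both indices gives $B_1^T\delta B_2+\delta B_1^TB_2=0$. If both $B_k$ have rank three, then

$$
\delta B_1=LB_1,\qquad \delta B_2=-L^TB_2
$$

for some $3\times3$ matrix $L$.

Suppose also that the points $B_1\mu_\alpha$ lie on no quadric. For fixed $\beta$, (9) then vanishes identically as a polynomial in $B_1\mu_\alpha$. Its quadratic part forces $L^T=-L$, and its linear part forces $\delta z=Lz$. The kernel therefore has dimension at most three. The same conclusion holds if the points $B_2\mu'_\beta$ lie on no quadric.

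Each of these two conditions is generic in its own matrix, since ten affinely independent vectors can be mapped to a translate of any ten prescribed points. They fail simultaneously only in codimension at least two. The rank conditions also fail only in codimension at least two. This proves the claim.

Write

$$
f(H_0',\epsilon B)=\epsilon^{a}g(H_0',B,\epsilon),
$$

where the polynomial $g$ is not divisible by $\epsilon$. For nonexceptional $B$, the claim shows that all zeros of $g$ near $(H_0,B,0)$ lie in $\{\epsilon=0\}$. A nonempty zero set is a hypersurface, and would therefore contain this hyperplane locally. This is excluded, so $g(H_0,B,0)\ne0$.

Thus the homogeneous polynomial $g(H_0,\cdot,0)$, of degree $a$, has no zeros outside a set of codimension two. It must be a nonzero constant. Hence $a=0$ and $f(H_0,0)\ne0$. ∎

### C. Proof of Lemma 3

Call a set $S$ of qubits *admissible* if $2m_0\le|S|\le n-2m_0$. Let $\mathcal V_S$ be the two-local space on $S$.

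By Lemma 7(2), on a nonempty open set of pairs, the binary form $f(t_1H_1+t_2H_2)$ has no zero with $t_1t_2\ne0$. It is therefore a nonzero monomial. Consequently, the restriction of $f$ to $\mathcal V_S\oplus\mathcal V_{S^c}$ is nonzero and is homogeneous in each summand. Denote its degree in the first summand by $\delta(S)$. Then

$$
\delta(S)+\delta(S^c)=\deg f .
$$

Suppose that $S$ and $S\cup\{p\}$ are both admissible. By Lemma 8, $f$ does not vanish identically on $\mathcal V_S\oplus\mathcal V_{S^c\setminus\{p\}}$. We may attach $p$ to either cluster when computing its degree in the first summand. This gives $\delta(S)=\delta(S\cup\{p\})$.

Any two admissible sets are connected by such additions and deletions. Hence $\delta$ is constant, and $\deg f=2\delta$.

Finally, since $n\ge6m_0$, we can partition the qubits into three admissible sets. Applying Lemma 7(1) twice gives a regular point $H_1+H_2+H_3$, at which $f$ is nonzero. Scaling any one summand by $t$ multiplies $f$ by $t^\delta$. Hence $\deg f=3\delta$.

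It follows that $\deg f=0$, contradicting the existence of the hypersurface. This proves Lemma 3 and completes the proof of Theorem 1. ∎

## VI. Conclusions

We proved that the spectrum of a generic two-local Hamiltonian on sufficiently many qubits determines it up to local unitaries, permutations, and transposition. This establishes the uniqueness statement of Cotler, Penington, and Ranard for this class, without a numerical hypothesis. Non-colliding sparsity patterns supplied one Hamiltonian without duals, and a codimension bound extended its uniqueness to almost all Hamiltonians. The proof does not cover small systems, interactions of order greater than two, or Hamiltonians restricted to a fixed lattice. It also gives no efficient reconstruction algorithm.
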